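\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title[Quadratic growth of non-contractible orbits]{Quadratic growth of non-contractible periodic orbits in Hamiltonian dynamics on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a Hamiltonian on the standard symplectic torus has a non-degenerate one-periodic orbit in a non-trivial class $\alpha$, and that no other one-periodic orbit in $\alpha$ has both the same action and the same mean index. We prove that for every positive integer $k$ the class $\alpha^k$ contains at least $ck$ geometrically distinct periodic orbits. As a consequence, the number of simple non-contractible orbits of period at most $T$ is not $o(T^2)$.
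\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H\colon S^1\times\T^{2n}\to\R$ be a smooth Hamiltonian on the standard symplectic torus. For an integer $\ell\geq1$, let $\cP_\ell(H;\alpha)$ be the set of $\ell$-periodic orbits of $H$ in the free homotopy class $\alpha$. Each such orbit has a mean index and an action, the latter defined modulo the periods of the symplectic form. We call $x\in\cP_1(H;\alpha)$ \emph{solitary} if no other element of $\cP_1(H;\alpha)$ has both the action and the mean index of $x$. This is an open and dense condition (Example \ref{ex}). We prove the following.

\begin{theorem}\label{main}
Let $H$ have a non-degenerate one-periodic orbit $x$ in a non-trivial class $\alpha$, and let $0<\varepsilon<1$. There is $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $x$ is solitary, then for \emph{every} integer $k\geq1$ the class $\alpha^k$ contains at least $ck$ geometrically distinct periodic orbits with periods in $[k,(1+\varepsilon)k]$.
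\item[(ii)] Whether or not $x$ is solitary, the same conclusion holds for every prime power $k$. If $k$ is a sufficiently large prime, the orbits can be chosen simple.
\end{enumerate}
\end{theorem}

We do not assume that $\cP_1(H;\alpha)$ is finite. The orbits we find differ pairwise in period, action or mean index, and for this count the order $k$ is optimal in every dimension (Example \ref{ex}).

The main point is part (i). Because it covers all integers, it gives growth estimates with no logarithmic loss. Let $\mathcal N(T)\in[0,\infty]$ be the number of geometrically distinct simple non-contractible orbits of period at most $T$.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}\,{\rm(i)} there is $\kappa>0$ such that the following hold for all $T\geq4$.
\begin{enumerate}
\item[(i)] $\sum 1/\per(y)\geq3\kappa T$, the sum being over the orbits $y$ counted by $\mathcal N(T)$.
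\item[(ii)] $\mathcal N(t)\geq\kappa t^2$ for some $t\in[\sqrt T,T]$. In particular,
\[
\limsup_{t\to\infty}\mathcal N(t)/t^2>0.
\]
\item[(iii)] If $\mathcal N(t)\leq Bt^2$ for all $t\geq1$, then $\mathcal N(T)\geq\kappa^2T^2/B$.
\end{enumerate}
\end{corollary}

Orita \cite[Theorem 1.1]{O1} proved that if $x$ is non-degenerate and $\cP_1(H;\alpha)$ is finite, then for every large prime $p$ the class $\alpha^p$ contains a simple orbit whose period is $p$ or the next prime $p'$. This alternative goes back to G\"urel \cite{G} for atoroidal manifolds. Ginzburg and G\"urel \cite[Theorem 2.2]{GG} obtained it for toroidally monotone manifolds under an Euler characteristic condition, of which our assumption on $x$ is a relative. It was extended to further aspherical manifolds in \cite{O2} and to weakly monotone manifolds by Sugimoto \cite{Su}; see \cite{BSWX} for general closed manifolds. These theorems produce one orbit for each large prime, hence a bound of order $T/\log T$ for $\mathcal N(T)$. Quadratic growth is familiar from the Poincar\'e--Birkhoff theory in dimension two \cite{N}, and the growth exponent $2$ on standard tori is asked for in \cite{A+}.

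The result has two limitations. When $k$ is not a prime power we need $x$ to be solitary, or the weaker hypothesis of Theorem \ref{general}. Also, for composite $k$ the orbits found may be iterates. For this reason we do not obtain $\mathcal N(T)\geq cT^2$ for all large $T$ without the assumption in Corollary \ref{cor}\,(iii).

The proofs are finite-dimensional and use Chaperon's discrete action \cite{C}. Comparing nearby periods within one homotopy class is G\"urel's idea \cite{G}. The time shift on the filtered homology of non-contractible orbits was studied in \cite{PS}. Part (ii) uses Smith theory, as do \cite{Sh,Al,Su}. Smith theory is confined to prime powers, so in part (i) we use the trace of the time shift instead. The trace formula is a variant of the supertrace formula of \c{C}ineli and Ginzburg \cite{CG} for contractible orbits. We localize it in both action and degree, and then convert the non-vanishing of homology on a long action interval into a count of distinct orbits.

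Theorem \ref{main}\,(i) is a special case of Theorem \ref{general} in Section \ref{s:main}, which allows degenerate orbits.

\section{Preliminaries}

This section fixes notation and collects what we need about the discrete action.

\subsection{Conventions and notation}

We write $z=(u,v)\in\R^n\times\R^n$ and $\omega=\sum du_i\wedge dv_i$. Let $\varphi^t$ be the isotopy of $H$, let $\tilde\varphi^t$ be its lift to $\R^{2n}$ starting at the identity, and put $\varphi=\varphi^1$. Free homotopy classes are identified with vectors in $\Z^{2n}$, so that $\alpha^k$ corresponds to $k\alpha$. Since $\mathrm{Sp}(2n,\Z)$ is transitive on primitive vectors, we may assume that
\[
\alpha=(me_1,0),\qquad m\geq1.
\]

Two periodic orbits are \emph{geometrically distinct} if their initial points lie on different orbits of $\varphi$. At most one iterate of a given simple orbit lies in $\alpha^k$. Hence two orbits in $\alpha^k$ with different periods are geometrically distinct.

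\subsection{Generating function homology}

\subsubsection{Action functional}

Fix $N\geq2$ so large that the maps $\psi_j=\tilde\varphi^{(j+1)/N}\circ(\tilde\varphi^{j/N})^{-1}$, $j\in\Z$, are $C^1$-close to the identity. As in \cite{C,M}, there are smooth $\Z^{2n}$-periodic functions $f_j=f_{j+N}$ such that
\[
\psi_j(u,v)=(U,V)\iff U-u=\partial_2f_j(U,v),\quad V-v=-\partial_1f_j(U,v).
\]
Fix $C>0$ with $C\geq\sum_{j=0}^{N-1}\max|f_j|$. Let $\Lambda\subset\Z^{2n}$ be the subgroup of vectors whose $v_1$-component is zero; it contains $\alpha$. For $\ell,k\geq1$ define
\begin{gather*}
E_{\ell,k}=\{\,(z_j)_{j\in\Z}\mid z_j\in\R^{2n},\ z_{j+\ell N}=z_j+k\alpha\,\}/\Lambda,\\
F_{\ell,k}(z)=\sum_{j=0}^{\ell N-1}\bigl(\langle v_j,u_j-u_{j+1}\rangle+f_j(u_{j+1},v_j)\bigr),
\end{gather*}
where $\Lambda$ translates all the $z_j$ simultaneously. Translation by $(a,b)\in\Z^{2n}$ changes the sum by $-kmb_1$. So $F_{\ell,k}$ is well defined, and the translation $\tau$ by $(0,e_1)$ lowers it by $km$. The summand is $\ell N$-periodic in $j$, so the \emph{time shift} $(gz)_j=z_{j+N}$ preserves $F_{\ell,k}$. Both $g$ and $\tau$ preserve the Euclidean metric.

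The critical points of $F_{\ell,k}$ are the sequences with $z_{j+1}=\psi_j(z_j)$. Modulo $\tau$ they correspond bijectively to $\cP_\ell(H;\alpha^k)$. The critical value, taken in $\R/km\Z$, is the usual action up to a sign and a constant depending only on $\ell$ and $k$; we call it the \emph{action}. The critical points lying over one orbit of $\varphi$ are related by $g$ and $\tau$, so they have the same action.

We abbreviate $E_k=E_{k,k}$ and $F_k=F_{k,k}$. On $E_k$ the map $g^k$ is the translation by $k\alpha\in\Lambda$, so $g$ generates an action of $\Z/k\Z$. If $z_{j+N}=z_j+\lambda$ for all $j$, with $\lambda\in\Lambda$, then $k\lambda=k\alpha$. Therefore
\begin{equation}\label{fix}
\operatorname{Fix}(g)=E_1\subset E_k,\qquad F_k|_{E_1}=kF_1 .
\end{equation}
The critical points of $F_k$ in $E_1$ are the $k$th iterates of the critical points of $F_1$.

\subsubsection{Filtered homology}

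For any function $F$ put $F^t=\{F<t\}$. Given a coefficient field, set
\[
V^t_{\ell,k}=H_*(E_{\ell,k},F_{\ell,k}^t),\qquad V_k^t=V^t_{k,k}.
\]
Inclusions induce maps $V^t_{\ell,k}\to V^s_{\ell,k}$ for $t\leq s$.

\begin{lemma}\label{basic}
The function $F_{\ell,k}$ has complete gradient flow and satisfies the Palais--Smale condition. The map $V^t_{\ell,k}\to V^{t+2\ell C}_{\ell,k}$ is zero for all $t$.
\end{lemma}

\begin{proof}
Write $z_j=\bar z+\frac{j}{\ell N}k\alpha+\zeta_j$, where $\bar z\in\R^{2n}/\Lambda\cong\T^{2n-1}\times\R$ and $\zeta$ is $\ell N$-periodic with mean zero. Then
\[
F_{\ell,k}=Q(\zeta)-km\bar v_1+f,\qquad Q(\zeta)=\sum_j\langle\zeta^v_j,\zeta^u_j-\zeta^u_{j+1}\rangle,
\]
where $|f|\leq\ell C$ and all derivatives of $f$ are bounded. The form $Q$ is non-degenerate, because a constant sequence of mean zero vanishes. The gradient of $F_{\ell,k}$ is globally Lipschitz. A bound on the gradient bounds $\zeta$, and then a bound on $F_{\ell,k}$ bounds $\bar v_1$. This proves the first assertion.

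For $G=Q-km\bar v_1$ we have $G^s=\{\bar v_1>(Q-s)/km\}$, so $H_*(E_{\ell,k},G^s)=0$. The inclusions $F_{\ell,k}^t\subset G^{t+\ell C}\subset F_{\ell,k}^{t+2\ell C}$ give the second assertion.
\end{proof}

By the lemma and Sard's theorem, the critical values form a closed set of measure zero. The map $V^t_{\ell,k}\to V^s_{\ell,k}$ is an isomorphism when $[t,s]$ contains none of them. For $0\neq\xi\in V^t_{\ell,k}$ define
\[
d(\xi)=\sup\{\,s\geq t\mid \xi\text{ has non-zero image in }V^s_{\ell,k}\,\}<\infty.
\]
If $t$ is a regular value, then $d(\xi)>t$. Whenever $d(\xi)>t$, the number $d(\xi)$ is a critical value.

\subsubsection{Continuation}

\begin{lemma}\label{cont}
Let $\ell\geq k$ and $w=(\ell-k)C$. If $0\neq\xi\in V_k^t$ and $d(\xi)>t+2w$, then $F_{\ell,k}$ has a critical value in $[d(\xi)-w,d(\xi)+w]$.
\end{lemma}

\begin{proof}
Define $G$ on $E_{\ell,k}$ by the formula for $F_{\ell,k}$, with $f_j$ replaced by $0$ for $kN\leq j<\ell N$. Then $|G-F_{\ell,k}|\leq w$.

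A step $j$ with $f_j=0$ can be removed by means of the identity
\begin{multline*}
\langle v_j,u_j-u_{j+1}\rangle+\langle v_{j+1},u_{j+1}-u_{j+2}\rangle\\
=\langle v_{j+1},u_j-u_{j+2}\rangle+\langle v_j-v_{j+1},u_j-u_{j+1}\rangle .
\end{multline*}
Namely, merge $z_j$ and $z_{j+1}$ into the point $(u_j,v_{j+1})$ and keep $z_j-z_{j+1}$ as an extra variable. Removing all such steps gives a diffeomorphism $E_{\ell,k}\cong E_k\times\R^{2n(\ell-k)N}$ under which $G=F_k\oplus q$, with $q$ a non-degenerate quadratic form.

We claim that $H_*(E_{\ell,k},G^s)\cong V_k^s$, naturally in $s$ and up to a shift of degree. The positive variables of $q$ can be contracted, so assume that $q=-|\eta|^2$ on $\R^r$. Put $Y=E_k\times(\R^r\setminus0)$. The inclusion of
\[
G^s\cap Y=\{\,|\eta|^2>\max(F_k-s,0)\,\}
\]
into $Y$ is a homotopy equivalence. By excision we may therefore replace $G^s$ by $G^s\cup Y=(F_k^s\times\R^r)\cup Y$. The claim now follows from the K\"unneth formula.

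Regard $\xi$ as an element of $H_*(E_{\ell,k},G^t)$, and let $\xi'$ be its image in $V^{t+w}_{\ell,k}$. The inclusions $G^{s-w}\subset F^s_{\ell,k}\subset G^{s+w}$ show that $\xi'$ has non-zero image in $V^s_{\ell,k}$ for $t+w\leq s<d(\xi)-w$, and zero image for $s>d(\xi)+w$. Thus $|d(\xi')-d(\xi)|\leq w$ and $d(\xi')>t+w$. So $d(\xi')$ is the required critical value.
\end{proof}

\subsection{Mean index}

We recall Bott's iteration theory for the discrete action; see \cite[Section 2]{M}. Let $z$ be a critical point of $F_{\ell,k}$ and put $\mu(z)=\ind(z)-n\ell N$, where $\ind$ is the Morse index. For a complex number $\theta$ with $|\theta|=1$, the formula for the Hessian at $z$ defines a Hermitian form $h_\theta$ on the complex sequences with $\zeta_{j+\ell N}=\theta\zeta_j$. Its kernel consists of those with $\zeta_{j+1}=d\psi_j\zeta_j$, so it is isomorphic to the $\theta$-eigenspace of $d\tilde\varphi^\ell(z_0)$. In particular, the nullity of $z$ is at most $2n$, and it is zero exactly when the orbit is non-degenerate. Set
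\[
\Delta(z)=\int_0^1\ind\bigl(h_{e^{2\pi is}}\bigr)\,ds-n\ell N .
\]

\begin{lemma}\label{index}
The function $\Delta$ is continuous on the critical set. The iterates of $z$ satisfy $|\mu(z^r)-r\Delta(z)|\leq4n$ and $\Delta(z^r)=r\Delta(z)$ for all $r\geq1$.
\end{lemma}

\begin{proof}
The form $h_\theta$ is non-degenerate for all but finitely many $\theta$, so continuity follows from dominated convergence. The nullities of the $h_\theta$ add up to at most $2n$. Hence $\theta\mapsto\ind h_\theta$ has total variation at most $4n$. Decomposing the Hessian at $z^r$ along the eigenspaces of the shift by $\ell N$ gives $\ind(z^r)=\sum_{\theta^r=1}\ind h_\theta$. Comparing this Riemann sum with the integral proves the inequality. It follows that $\Delta(z)=\lim_r\mu(z^r)/r$, which gives homogeneity.
\end{proof}

Up to sign, $\Delta$ is the usual mean index \cite[Section 3]{M}. It is invariant under $g$ and $\tau$. Thus orbits in $\alpha^k$ that differ in period, action or mean index are geometrically distinct.

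\section{Main result}\label{s:main}

We state the general form of Theorem \ref{main}\,(i), deduce Theorem \ref{main}, and then prove the general form and Corollary \ref{cor}.

\subsection{Main theorem}

Let $\sigma\colon\cP_1(H;\alpha)\to(\R/m\Z)\times\R$ assign to an orbit its action and its mean index. This is a continuous map on a compact set. Suppose that $\sigma_0=(a\bmod m,\Delta_0)$ is an isolated point of its image. Then
\[
K=\{\,z\in E_1\mid dF_1(z)=0,\ F_1(z)=a,\ \Delta(z)=\Delta_0\,\}
\]
is compact, and it is open in the critical set of $F_1$. Let $\chi(\sigma_0)$ be the Poincar\'e--Hopf index of $\nabla F_1$ on a small neighborhood of $K$. Equivalently, $\chi(\sigma_0)=\sum(-1)^{\ind}$, summed over the critical points near $K$ of any small Morse perturbation of $F_1$.

\begin{theorem}\label{general}
Let $\alpha$ be non-trivial and $0<\varepsilon<1$. Assume that the image of $\sigma$ has an isolated point $\sigma_0$ with $\chi(\sigma_0)\neq0$. Then there is $c>0$ such that, for every $k\geq1$, the class $\alpha^k$ contains at least $ck$ periodic orbits with periods in $[k,(1+\varepsilon)k]$ that differ pairwise in period, action or mean index.
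\end{theorem}

\begin{example}\label{ex}
(i) A non-degenerate orbit $x$ becomes solitary after an arbitrarily $C^\infty$-small perturbation. Add to $H$ a small multiple of a bump function that equals $1$ near the graph of $x$ and vanishes near the other orbits in $\cP_1(H;\alpha)$. This leaves $\cP_1(H;\alpha)$ unchanged and moves only the action of $x$, which can then be made to avoid the null set of the other actions. The condition is open by compactness and continuity.

(ii) If $\cP_1(H;\alpha)$ is non-empty and consists of hyperbolic orbits, then Theorem \ref{general} applies even if none of them is solitary. Indeed, $\ind h_\theta$ is then constant and $\mu=\Delta$, so all points of $K$ contribute the same sign.

(iii) The order $k$ in Theorem \ref{general} cannot be improved. Let $\rho\colon\R/\Z\to\R$ be smooth with mean zero, equal to its maximum $m$ exactly on a closed interval $A$, and taking every other value at most twice. Let $S(u,v)=(u+\rho(v_1)e_1,v)$. In a small ball inside the strip $\{v_1\in A\}$, let $R(w)=e^{2\pi i\vartheta(|w|^2)}w$ in centered complex coordinates. Here $\vartheta(0)\in(0,1)$, and $\vartheta$ decreases strictly to $0$, flatly at the boundary. Extend $R$ by the identity and put $\varphi=S\circ R$.

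The center of the ball is a non-degenerate orbit in $\alpha$ with non-zero mean index. All other orbits in $\cP_1(H;\alpha)$ have mean index zero, so the center is solitary. The orbits in $\alpha^k$ of period $k$ form the center, the complement of the ball in the strip, and fewer than $k$ spheres. Those of period $\ell>k$ form at most two tori $\{v_1=\mathrm{const}\}$. Action and mean index are constant on each of these connected families. So periods in $[k,2k]$ give at most $3k+1$ triples (period, action, mean index).
\end{example}

\subsection{Proof of Theorem \ref{main}}

The next lemma turns homology into a count of orbits. It is used for both theorems and holds over any field.

\begin{lemma}\label{count}
Let $I$ be an open interval of length $\lambda\leq km/2$ such that $V_k^t\neq0$ for every regular value $t\in I$ of $F_k$. Then $\alpha^k$ contains at least
\[
\min\{\lambda/(8mC),\ \varepsilon k/m\}
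\]
periodic orbits that differ pairwise in period or action. Their periods lie in $[k,(1+\varepsilon)k]$ and are congruent to $k$ modulo $m$. With at most one exception, those of period $k$ come from critical values of $F_k$ in $I$.
\end{lemma}

\begin{proof}
Distinct points of $I$ are distinct modulo $km$. So we may assume that $I=(t_-,t_+)$ contains only finitely many critical values of $F_k$.

Choose a regular value $t_1\in I$ slightly larger than $t_-$ and a class $0\neq\xi_1\in V_k^{t_1}$, and put $d_1=d(\xi_1)$. If $d_1<t_+$, repeat this with a regular value $t_2\in I$ slightly larger than $d_1$, and so on. The $d_i$ are increasing critical values, so the process stops with some $d_r\geq t_+$. Put $b_i=\min\{d_i,t_+\}-t_i$. The number of steps is at most one more than the number of critical values in $I$. We can therefore choose the $t_i$ so that $\sum_ib_i\geq\lambda/2$.

Call a pair $(i,j)$, with $j\geq0$ an integer, \emph{admissible} if $2jmC<b_i$ and $jm\leq\varepsilon k$. For each $i$ there are at least $\min\{b_i/(2mC),\varepsilon k/m\}$ admissible pairs. For each admissible pair, Lemma \ref{cont} gives a critical value $d_{ij}$ of $F_{k+jm,k}$ with
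\[
|d_{ij}-d_i|\leq jmC .
\]

If $b_r\geq\lambda/4$, the admissible pairs $(r,j)$ give the required number of orbits, all with different periods. Only $j=0$ gives period $k$.

Otherwise $\sum_{i<r}b_i\geq\lambda/4$, and there are at least the required number of admissible pairs with $i<r$. Different $j$ give different periods. If $(i,j)$ and $(i',j)$ are admissible and $i<i'<r$, then
\[
d_{i'}-d_i>b_{i'}>2jmC,
\]
so $d_{ij}\neq d_{i'j}$. These values lie in $(t_-,t_++\lambda/2)$, an interval shorter than $km$. Hence they are distinct modulo $km$. Finally, $d_{i0}=d_i\in I$ for $i<r$.
\end{proof}

We shall also use an elementary observation. Suppose that $I_-<I_+$ are intervals and that $H_*(F_k^t,F_k^s)\neq0$ for all regular values $s\in I_-$ and $t\in I_+$. The exact sequence of the triple $(E_k,F_k^t,F_k^s)$ shows that $V_k^s$ and $V_k^t$ cannot both vanish. Consequently,
\begin{equation}\label{side}
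\text{for }I=I_-\text{ or }I=I_+,\quad V_k^t\neq0\text{ for all regular values }t\in I.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{general}]
(i) The set $\cP_1(H;\alpha)\setminus\{x\}$ is compact, and its image under $\sigma$ misses $\sigma(x)$. So $\sigma(x)$ is isolated in the image of $\sigma$. The set $K$ is a single non-degenerate critical point, so $\chi(\sigma(x))=\pm1$. Theorem \ref{general} applies.

(ii) Take a critical point of $F_1$ over $x$, with value $a$. Choose a Morse chart in which $F_1=a+|y_+|^2-|y_-|^2$ for $|y_\pm|^2\leq\delta$, where $\delta\leq m/2$. Consider the discs $D_-=\{y_+=0\}$ and $D_+=\{y_-=0\}$. For $a-\delta<s<a<t<a+\delta$ there are inclusions
\[
(D_-,\partial D_-)\subset(F_1^t,F_1^s)\subset(F_1^t,F_1^t\setminus D_+).
\]
The open disc $D_+\cap F_1^t$ is a closed subset of $F_1^t$, and $D_-$ meets it once, transversally. By excision, the composite inclusion is non-zero on homology. Hence $H_*(F_1^t,F_1^s)\neq0$ over every field.

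Fix open intervals $J_-\subset(a-\delta,a)$ and $J_+\subset(a,a+\delta)$, of a common length $\delta'$, that contain no critical value of $F_1$. Let $k$ be a power of a prime $p$, and use coefficients in $\mathbb F_p$. By \eqref{side}, $V_1^t\neq0$ for all $t$ in one of these two intervals, which we call $J$.

Smith's theorem \cite[Chapter III]{B} says the following. Let a finite $p$-group $\Gamma$ act smoothly on a manifold $X$, preserving a closed domain $Y$ with smooth boundary. If $H_*(X,Y;\mathbb F_p)=0$, then $H_*(X^\Gamma,Y^\Gamma;\mathbb F_p)=0$. Together with \eqref{fix}, it shows that $V_k^t\neq0$ for all regular values $t\in kJ$ of $F_k$. Lemma \ref{count} now gives at least $k\min\{\delta'/(8mC),\varepsilon/m\}$ orbits.

Suppose finally that $k=p>m$ is prime. If an orbit in $\alpha^p$ of period $\ell$ is an $r$-fold iterate, then $r$ divides both $\ell$ and $pm$. For $p<\ell<2p$ with $\ell\equiv p\pmod m$, this forces $r=1$. An orbit of period $p$ with critical value in $pJ$ is also simple, by \eqref{fix} and the choice of $J$. So at most one of our orbits fails to be simple. After halving $c$, we may discard it when $p$ is large.
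\end{proof}

\begin{remark}
This argument also recovers the alternative of \cite[Theorem 1.1]{O1}, without the finiteness assumption. If $F_p$ has a critical value in $pJ$, there is a simple $p$-periodic orbit in $\alpha^p$. If it has none, some $\xi\in V_p^t$ satisfies $d(\xi)>t+p\delta'/2$. Since $p'-p=o(p)$, Lemma \ref{cont} then gives a $p'$-periodic orbit in $\alpha^p$ for large $p$. It is simple because $p'$ does not divide $pm$.
\end{remark}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}
We use rational coefficients. Choose $0<\delta<m/2$ so that every critical point $z$ of $F_1$ with $|F_1(z)-a|\leq\delta$ and $|\Delta(z)-\Delta_0|\leq\delta$ belongs to $K$. We show that the theorem holds with
\[
c=\min\Bigl\{\frac{\delta}{28n},\ \frac{\delta}{8mC},\ \frac{\varepsilon}{m}\Bigr\}.
\]
Fix $k\geq1$.

\smallskip
\emph{Step 1: gaps in the mean index.}
Each of the intervals $(k\Delta_0-k\delta,k\Delta_0)$ and $(k\Delta_0,k\Delta_0+k\delta)$ contains $M=\lfloor k\delta/(14n)\rfloor$ disjoint open subintervals of length $14n$. Suppose that, on one of the two sides, each of these subintervals contains the mean index of a critical point of $F_k$. The mean index $k\Delta_0$ occurs as well, by iteration. We then have $M+1\geq ck$ different mean indices in $\cP_k(H;\alpha^k)$, and we are done.

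Otherwise each side has a subinterval containing no mean index. Choose integers $i_\pm$ within $1/2$ of the midpoints of two such subintervals. Then
\begin{equation}\label{gap}
\begin{gathered}
k(\Delta_0-\delta)<i_-<k\Delta_0<i_+<k(\Delta_0+\delta),\\
|\Delta(z)-i_\pm|>6n\quad\text{for every critical point $z$ of $F_k$.}
\end{gathered}
\end{equation}
Let $s\in I_-=(ka-k\delta,ka)$ and $t\in I_+=(ka,ka+k\delta)$ be regular values of $F_k$. For a $g$-invariant pair $(X,Y)$ with finite-dimensional homology, define
\[
L(X,Y)=\sum_{i_-<i<i_+}(-1)^{i+nkN}\tr\bigl(g_*\mid H_{i+nkN}(X,Y)\bigr).
\]
Steps 2 and 3 prove that
\begin{equation}\label{trace}
L(F_k^t,F_k^s)=\chi(\sigma_0).
\end{equation}

\smallskip
\emph{Step 2: perturbation.}
The critical set of $F_k$ in $W=F_k^{-1}((s,t))$ is compact. Invariant Morse functions are dense among invariant functions for a finite group action \cite[Section 4]{W}. Cutting off such a perturbation near the critical set, we get a $g$-invariant function $G$ that is Morse on $W$ and arbitrarily $C^2$-close to $F_k$. It equals $F_k$ outside a compact subset of $W$ and has the same sublevel sets at $s$ and $t$. For a critical point $y$ of $G$, put $\mu(y)=\ind(y)-nkN$.

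Let $G$ tend to $F_k$, and suppose that critical points $y\in W$ of $G$ converge to a point $z$. Then $z$ is a critical point of $F_k$. Eventually $\mu(z)\leq\mu(y)\leq\mu(z)+2n$, so $|\mu(y)-\Delta(z)|\leq6n$ by Lemma \ref{index}. By \eqref{gap}, $\mu(y)\neq i_\pm$, and $\mu(y)$ lies in $(i_-,i_+)$ if and only if $\Delta(z)$ does.

If the points $y$ lie in $E_1$, then so does $z$. In that case the value and the mean index of $z$ for $F_k$ are $k$ times those for $F_1$. By \eqref{gap} and the choice of $\delta$, the mean index of $z$ for $F_k$ lies in $(i_-,i_+)$ exactly when $z\in K$.

Fix a small neighborhood $U\subset E_1\cap W$ of $K$ whose closure contains no other critical point of $F_1$. By compactness, for $G$ close enough to $F_k$ we have:
\begin{enumerate}
\item[(a)] no critical point $y\in W$ of $G$ has $\mu(y)=i_\pm$;
\item[(b)] a critical point $y\in W\cap E_1$ of $G$ has $i_-<\mu(y)<i_+$ if and only if $y\in U$.
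\end{enumerate}

\smallskip
\emph{Step 3: the trace.}
Choose regular values $s=s_0<\dots<s_r=t$ of $G$ that separate its critical values in $(s,t)$. By (a), the homology of every pair $(G^{s_j},G^{s_i})$ vanishes in the two degrees $i_\pm+nkN$. The long exact sequences of triples therefore break at these degrees, and
\[
L(F_k^t,F_k^s)=\sum_{j=1}^rL(G^{s_j},G^{s_{j-1}}).
\]
The homology of $(G^{s_j},G^{s_{j-1}})$ is a direct sum of lines, one for each critical point $y$ between these levels, spanned by the unstable disc of $y$. The isometry $g$ permutes these lines. So only points $y\in E_1$ contribute to the trace, and by (b) only those in $U$.

Let $T_y^-$ be the negative eigenspace of the Hessian of $G$ at such a point. The map $g$ acts on the corresponding line by $\det(dg|_{T^-_y})$. The contribution of $y$ is thus
\[
(-1)^{\dim T_y^-}\det(dg|_{T_y^-})=\det(-dg|_{T_y^-})=(-1)^{\dim(T_y^-)^g},
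\]
since the eigenvalue $-1$ and the non-real pairs of eigenvalues of $dg$ contribute the factor $1$. The subspace fixed by $dg$ is $T_yE_1$, and the Hessian preserves it. Hence $y$ is a non-degenerate critical point of $G|_{E_1}$, of index $\dim(T_y^-)^g$. Conversely, every critical point of $G|_{E_1}$ is critical for $G$, because $\nabla G$ is tangent to $E_1$ along $E_1$. By \eqref{fix}, $G|_U$ is a small Morse perturbation of $kF_1|_U$. The contributions therefore add up to $\chi(\sigma_0)$, which proves \eqref{trace}.

\smallskip
\emph{Step 4: counting.}
Since $\chi(\sigma_0)\neq0$, formula \eqref{trace} gives $H_*(F_k^t,F_k^s)\neq0$ for all regular values $s\in I_-$ and $t\in I_+$. By \eqref{side}, Lemma \ref{count} applies to one of $I_\pm$, with $\lambda=k\delta$. It provides at least $ck$ orbits with the required properties.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

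\begin{proof}
Apply Theorem \ref{main}\,(i), with $\varepsilon=1/2$, to every $k\leq T/2$. For $T\geq4$ this gives at least $\sum_{k\leq T/2}ck\geq cT^2/16$ orbits of period at most $T$. Each is an iterate $y^r$ of a simple non-contractible orbit $y$, with $r\leq T/\per(y)$. The pairs $(y,r)$ are all different, since a pair determines its homotopy class. Therefore
\[
\Sigma(T):=\sum_{\per(y)\leq T}\frac1{\per(y)}\geq\frac{cT}{16},
\]
which is (i) with $\kappa=c/48$.

In proving (ii) and (iii) we may assume that $\mathcal N(T)<\infty$. Partial summation gives
\[
\Sigma(T)=\frac{\mathcal N(T)}{T}+\int_1^T\frac{\mathcal N(t)}{t^2}\,dt .
\]
Suppose that $\mathcal N(t)<\kappa t^2$ on $[\sqrt T,T]$. Then the first term is less than $\kappa T$, and the integral over $[\sqrt T,T]$ is at most $\kappa T$. The integral over $[1,\sqrt T]$ is at most $\mathcal N(\sqrt T)<\kappa T$. This contradicts (i) and proves (ii).

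Under the assumption of (iii), the same formula gives $\Sigma(t)\leq2Bt$ for all $t>0$. Put $\eta=\kappa/B$; then $\eta<1$ by (i), and $\Sigma(T)-\Sigma(\eta T)\geq\kappa T$. Every term of this difference is at most $1/(\eta T)$. Hence $\mathcal N(T)\geq\kappa\eta T^2=\kappa^2T^2/B$.
\end{proof}

\end{document}
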